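\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cM}{{\cal M}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf Exact bounds on soft masses\\ in geometry mediated supersymmetry breaking}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the quadratic action of bulk matter for geometry mediated SUSY
breaking in 5D SUGRA, to all orders in the backreaction of the hidden scalars.
Suppose that the hidden sector consists of hypermultiplets and that the branes
are sequestered. Then the squared mass of the lightest scalar in each visible
hypermultiplet is at most the squared gaugino mass minus one twelfth of an
average of the squared hyperino variation. The bound is sharp, holds for every
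bulk mass and gauging, and has a counterpart for the whole Kaluza--Klein tower.
We also give an exact sum rule for the gaugino masses, and locate the onset of
the tachyon on a solution with arbitrarily strong backreaction.
\end{abstract}

\section{Introduction}

A bulk scalar with a position-dependent vacuum value is the standard tool for
fixing the distance between two branes~\cite{GW,DFGK}. In SUGRA its profile
need not be BPS~\cite{EMS}. The metric that it sources then breaks SUSY, and
bulk matter feels the breaking even without a direct coupling to the scalar.
Sakamura studied this geometry mediation in a toy model with a
four-dimensional bulk~\cite{Sak}. He obtained the breaking terms at second
order in the gravitational coupling and estimated the sizes of the scalar and
gaugino masses. Abe and Sakamura carried the method over to 5D
SUGRA~\cite{AS}, for a hidden scale far below the Planck mass $M_5$. Their
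hyperscalar mass terms are functions of the background that have to be
evaluated for each solution.

Information on the sign came later from 4D effective theories, derived around a
supersymmetric background at leading order in the $F$-terms. The $F$-term of a
bulk hypermultiplet gives tachyonic masses to bulk
matter~\cite{AS08,AOSY,DvG}, and extra vector multiplets can cure this.
Scherk--Schwarz twists and constant brane superpotentials, on the other hand,
give masses to gauginos and bulk scalars. These have been computed on fixed
flat or AdS backgrounds~\cite{SS,PQ,MSU}.

Here we treat both effects together in five dimensions, with no expansion in
$1/M_5$ or in the size of the breaking. We first write the quadratic action of
a visible hypermultiplet in terms of the SUSY variations of the background. For
a hidden sector of hypermultiplets, we then show that
\begin{equation}
 M_1^2\;\le\;m_1^2-\frac{1}{12M_5^3}\,\vev{e^{2\sigma}Z}. \label{intro}
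\end{equation}
Here $M_1$ and $m_1$ are the lightest scalar and gaugino masses, $e^\sigma$ is
the warp factor, and $Z\ge0$ is the square of the variation of the hidden
hyperinos. The average is defined in Eq.~(\ref{main}). The tachyonic sign found
in Refs.~\cite{AS08,AOSY,DvG} therefore persists for any strength of the
backreaction, and only a gaugino mass of sufficient size can offset it. To our
knowledge, neither the exact action in this form nor the inequality has
appeared before. All statements concern the classical two-derivative theory.

\section{Superconformal action}

We set $M_5=1$, use the mostly plus signature, and regard the orbifold as an
interval $y_0\le y\le y_1$. The background is smooth on this interval, with
metric
\begin{equation}
 ds^2=e^{2\sigma(y)}\hat g_{mn}dx^mdx^n+dy^2 ,
\end{equation}
where $\hat g$ is maximally symmetric with scalar curvature $\hat R$. A prime
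denotes $d/dy$. The vector fields vanish, their $y$-components having been
removed by a gauge transformation.

Besides the graviphoton, the hidden sector may contain abelian vector
multiplets with scalars $\phi^a$ and metric $g_{ab}$. Its hyperscalars $q^X$
live on any quaternionic K\"ahler manifold allowed by SUGRA, with metric
$g_{XY}$, complex structures $\vec J$ and $SU(2)$ connection $\omega$. Let
$h^I(\phi)$ be the very special coordinates. The gauging is described by a
Killing vector $K=h^IK_I$ and its moment map $\vec p=h^I\vec p_I$. We normalize
them so that the standard relations~\cite{CD,CDKV} read
\begin{equation}
 V=-6|\vec p\,|^2+\tfrac12|u|^2+\tfrac12|K|^2,\qquad
 \vec u^{\,a}\equiv-3g^{ab}\partial_b\vec p,\qquad
 D_X\vec p=-\tfrac13(\vec JK)_X , \label{V}
\end{equation}
where $V$ is the scalar potential, $|u|^2=g_{ab}\vec u^{\,a}\cdot\vec u^{\,b}$,
and $D=\partial+\omega$. A flat BPS wall obeys $\sigma'=\vec n\cdot\vec p$,
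$\phi'^a=\vec n\cdot\vec u^{\,a}$ and $q'=\vec n\cdot\vec JK$ for a unit vector
$\vec n$. We do not impose these equations. We use the Einstein equations
\begin{equation}
 3\sigma''=-|\phi'|^2-|q'|^2-\tfrac14\hat Re^{-2\sigma},\qquad
 6\sigma'^2=\tfrac12|\phi'|^2+\tfrac12|q'|^2-V+\tfrac12\hat Re^{-2\sigma}.
 \label{Ein}
\end{equation}

The visible sector consists of vector multiplets and hypermultiplets with
vanishing background. The hidden fields are neutral under the visible gauge
group, and the norm function has no term linear in the visible vector
multiplets. It suffices to consider one visible hypermultiplet. Its scalars
form a complex $SU(2)$ doublet $Q$, and its hidden charges $e_I$ give it a bulk
mass $\mu=e_Ih^I$.

We make two assumptions that express the decoupling of the two sectors. The
first is that the hyperk\"ahler cone of the superconformal formulation is the
product of the hidden cone and the flat space of $Q$. This is the join
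construction of Ref.~\cite{Swann}. It includes the space
$USp(2,2n)/[USp(2)\times USp(2n)]$ used in Ref.~\cite{AS}. Let $r$ be the
radius of the hidden cone, that is, the modulus of the compensator. In the
action of Refs.~\cite{FKO,Berg} we set the norm function to one and eliminate
the auxiliary triplets of the vector multiplets. The bosonic Lagrangian is then
\begin{align}
 {\cal L}={}&\tfrac12R-\tfrac12|\partial\phi|^2+2(\partial r)^2
 +2r^2|\cV-\omega|^2-\tfrac12r^2|\partial q|^2-2|(\partial+\cV)Q|^2\nonumber\\
 &-r^2\left(\tfrac12|K|^2-\tfrac92|\vec p\,|^2\right)-2\mu^2|Q|^2
 +\tfrac32|\vec P|^2-\tfrac92g^{ab}\partial_a\vec P\cdot\partial_b\vec P
 +{\cal D}\,(r^2-|Q|^2-1), \label{L}\\
 \vec P\equiv{}&r^2\vec p-\tfrac23\mu\,Q^\dagger\vec\tau\,Q , \nonumber
\end{align}
where $\cV$ is the auxiliary $SU(2)$ gauge field, $\cal D$ is a Lagrange
multiplier, and $\vec\tau$ are the Pauli matrices. We have omitted the visible
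$D$-terms, which are quartic in $Q$. At $Q=0$ the potential in Eq.~(\ref{L})
reduces to $V$.

The second assumption is that the branes are sequestered. The orbifold
projection at $y_i$ ($i=0,1$) selects a unit triplet $\vec n_i$, and the odd
component of the doublet vanishes there:
\begin{equation}
 Q(y_i)\in\ell_i\equiv\{\xi\in\mathbb C^2:\ \vec n_i\cdot\vec\tau\,\xi=\xi\}.
 \label{bc}
\end{equation}
The same lines $\ell_i$ enter the projection of the gauginos. We leave the
$\vec n_i$ arbitrary, so that twists and constant brane superpotentials are
included~\cite{BB,AS05}. Apart from the Gibbons--Hawking term, the brane action
is
\begin{equation}
 S_{\rm br}=-\sum_i\int d^4x\sqrt{-\hat g}\,
 \Big[3s_ie^{4\sigma}\,\vec n_i\cdot\vec P
 +W_i\big(e^{3\sigma/2}r;\ \mbox{hidden fields}\big)\Big]_{y=y_i},\qquad
 s_0=-1,\ s_1=1. \label{Sbr}
\end{equation}
The first term is the supersymmetric tension that accompanies $Z_2$-odd
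couplings~\cite{BKVP,FKO}. The second is an arbitrary term built from the
compensator and the hidden fields. Since $r$ has Weyl weight $3/2$, it contains
$\sigma$ and $r$ only in the combination shown. Scale-invariant boundary
constraints on the hidden fields may be added. There are no other brane terms
for the visible fields.

\section{Action after gauge fixing}

The multiplier $\cal D$ sets $r^2=1+|Q|^2$, and the equation for $\cV$ gives
$\cV=\omega+O(Q^2)$. The third and fourth terms of Eq.~(\ref{L}) are therefore
quartic in $Q$. Since no term is linear in $Q$, it does not mix with the
fluctuations of the metric or of the hidden fields. Inserting
$\vec P=\vec p+|Q|^2\vec p-\frac23\mu Q^\dagger\vec\tau Q$, we find the
quadratic Lagrangian $-2|DQ|^2-2Q^\dagger\cM^2Q$, with
\begin{equation}
 \cM^2=\mu^2+\mu\,\vec p\cdot\vec\tau+\partial_a\mu\,\vec u^{\,a}\cdot\vec\tau
 +\tfrac14|q'|^2+\tfrac14|K|^2-\tfrac{15}4|\vec p\,|^2+\tfrac12|u|^2 .
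 \label{M2}
\end{equation}
On a supersymmetric AdS background with curvature $k$, this gives the familiar
masses $\mu^2\pm\mu k-\frac{15}{4}k^2$ of Ref.~\cite{GP}.

Next we expand the brane action. The Einstein and Gibbons--Hawking terms
contribute $6e^{4\sigma}\sigma'^2$ to the reduced Lagrangian. Varying
$\sigma(y_i)$ thus gives the junction condition
\begin{equation}
 \partial_\sigma W_i=12s_ie^{4\sigma}(\sigma'-\vec n_i\cdot\vec p\,).
 \label{junc}
\end{equation}
The shift $\delta r=\frac12|Q|^2$ changes $W_i$ by
$\frac13|Q|^2\partial_\sigma W_i$, so Eq.~(\ref{junc}) removes all dependence
on the form of $W_i$. Define
\begin{equation}
 \Psi\equiv\sqrt2\,e^{2\sigma}Q,\qquad B\equiv\mu+\tfrac12\vec p\cdot\vec\tau .
\end{equation}
By Eq.~(\ref{bc}), $Q^\dagger\vec\tau Q=\vec n_i|Q|^2$ at $y_i$. The quadratic
part of the bracket in Eq.~(\ref{Sbr}) is then
\begin{equation}
 s_ie^{4\sigma}\,(4\sigma'-\vec n_i\cdot\vec p-2\mu)\,|Q|^2
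 =s_i\left(2\sigma'|\Psi|^2-\Psi^\dagger B\Psi\right). \label{brq}
\end{equation}

In the bulk we complete the square. Writing $D$ for $D_y$, we have
\begin{align}
 2e^{4\sigma}|DQ|^2={}&|(D-B)\Psi|^2
 +\Psi^\dagger\left(2\sigma''+4\sigma'^2-B^2-DB\right)\Psi\nonumber\\
 &-\left(2\sigma'|\Psi|^2-\Psi^\dagger B\Psi\right)' . \label{sq}
\end{align}
The total derivative cancels Eq.~(\ref{brq}) on both branes. From
Eqs.~(\ref{V}) and (\ref{Ein}), the remaining terms are
\begin{align}
 2\sigma''+4\sigma'^2&=4|\vec p\,|^2
 -\tfrac13\left(|\phi'|^2+|q'|^2+|u|^2+|K|^2\right)+\tfrac16\hat Re^{-2\sigma},
 \nonumber\\
 B^2&=\mu^2+\mu\,\vec p\cdot\vec\tau+\tfrac14|\vec p\,|^2, \label{three}\\
 DB&=\phi'^a\partial_a\mu
 -\tfrac16\left(g_{ab}\phi'^a\vec u^{\,b}+g_{XY}q'^X(\vec JK)^Y\right)
 \cdot\vec\tau .\nonumber
\end{align}
When we add Eq.~(\ref{M2}), the terms in $\mu^2$, $\mu\vec p$ and
$|\vec p\,|^2$ cancel. The exact quadratic action becomes
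\begin{align}
 S_{\rm vis}&=-\int d^4x\sqrt{-\hat g}\left[\int dy\,e^{-2\sigma}
 \left(|\partial_m\Psi|^2+\tfrac16\hat R|\Psi|^2\right)+E[\Psi]\right],
 \nonumber\\
 E[\Psi]&=\int dy\left(|(\nabla-\mu)\Psi|^2+\Psi^\dagger\cS\,\Psi\right),
 \label{E}\\
 \cS&=-\tfrac1{12}Z+\tfrac16g_{ab}\Delta^a\Delta^b
 -\left(\tfrac12g_{ab}\phi'^b+\partial_a\mu\right)\Delta^a , \nonumber
\end{align}
with no boundary terms, where
\begin{equation}
 \nabla\equiv D-\tfrac12\vec p\cdot\vec\tau,\qquad
 \Delta^a\equiv\phi'^a-\vec u^{\,a}\cdot\vec\tau,\qquad
 Z\equiv|q'|^2+|K|^2-2g_{XY}q'^X(\vec JK)^Y\cdot\vec\tau . \label{defs}
\end{equation}

These objects describe the SUSY variations of the background. For a parameter
$\eta$, the doublet $\nabla\eta$ is the variation of the $y$-component of the
gravitino, and $\Delta^a\eta$ is that of the hidden gauginos. Let
$\vec\nu=\eta^\dagger\vec\tau\eta/|\eta|^2$, which is a unit vector. Since
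$\vec\nu\cdot\vec J$ preserves lengths,
\begin{equation}
 \eta^\dagger Z\eta=|q'-\vec\nu\cdot\vec JK|^2\,|\eta|^2\ \ge\ 0 . \label{Zpos}
\end{equation}
Up to normalization, this is the squared variation of the hidden hyperinos.

We define the scalar masses $M_1^2\le M_2^2\le\cdots$ as the eigenvalues of $E$
relative to the norm $\int dy\,e^{-2\sigma}|\Psi|^2$, on doublets with
$\Psi(y_i)\in\ell_i$. For $\hat R=0$ they are the ordinary 4D squared masses.
Otherwise they are measured from conformal coupling. The visible hyperino is an
$SU(2)$ singlet with Dirac mass $\mu$ and keeps its chiral zero mode, so
$M_1^2$ is the soft mass.

\section{Gaugino mass}

From now on the hidden sector has no vector multiplets other than the
graviphoton, as in the discussion of geometry mediation in Ref.~\cite{AS}. Then
$\mu$ is constant and $\cS=-Z/12$.

On our background the visible gauginos do not mix with other fermions. Their
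action consists of the kinetic term, which contains $\omega$, and a coupling to
the auxiliary triplet of the graviphoton multiplet (see Eqs.~(2.4) and (2.7) of
Ref.~\cite{FKO}). That triplet is a constant multiple of $\vec p$. The
resulting mass matrix is $\frac12\vec p\cdot\vec\tau$, which gives the known
gaugino mass $k/2$ on AdS~\cite{GP}. Write the doublet of 4D Weyl spinors as
$e^{-2\sigma}\psi(y)\chi(x)$, where $\chi$ has Majorana mass $m$. The mode
equation is
\begin{equation}
 e^{\sigma}\nabla\psi=m\,\varepsilon\psi^*,\qquad\psi(y_i)\in\ell_i,\qquad
 \varepsilon\equiv i\tau_2 . \label{gaugino}
\end{equation}
It contains the same operator $\nabla$ as Eq.~(\ref{E}). As a check of the
coefficient and its sign, a BPS wall has the zero mode $\psi\propto
e^{\sigma/2}$. This is the profile $e^{-3\sigma/2}$ required for the partner of
the constant gauge-field mode.

Introduce the conformal coordinate $dz=e^{-\sigma}dy$, and the operators
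$T=e^\sigma\nabla$ and $\cA\psi=\varepsilon^{-1}(T\psi)^*$ on $L^2(dz)$. The
connection in $\nabla$ is traceless, so for any two doublets
\begin{equation}
 \xi^T\varepsilon\nabla\psi-\psi^T\varepsilon\nabla\xi=(\xi^T\varepsilon\psi)' .
 \label{sym}
\end{equation}
The product $\xi^T\varepsilon\psi$ vanishes when both lie in $\ell_i$. Hence
$\cA$ is symmetric for the real part of the inner product. It is a regular
first-order system whose boundary conditions fix half of the components at each
end, so it is self-adjoint with compact resolvent. The map $\psi\to i\psi$
reverses its eigenvalues, which are therefore $\pm m_n$ with
$0\le m_1\le m_2\le\cdots$. Since $|\cA\psi|=|T\psi|$, the gaugino masses $m_n$
are the singular values of $T$.

Let $\xi_0$ and $\xi_1$ be nonzero solutions of $\nabla\xi=0$ with
$\xi_i(y_i)\in\ell_i$. By Eq.~(\ref{sym}), $\cW\equiv\xi_0^T\varepsilon\xi_1$
is constant. The gaugino is massless exactly when $\cW=0$, that is, when
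parallel transport by $\nabla$ carries $\ell_0$ to $\ell_1$. For $\cW\ne0$,
variation of constants gives
\begin{equation}
 (T^{-1}F)(z)=\frac1\cW\left[\xi_1(z)\int_{\tilde z<z}d\tilde z\,
 \xi_0^T\varepsilon F+\xi_0(z)\int_{\tilde z>z}d\tilde z\,
 \xi_1^T\varepsilon F\right].
\end{equation}
The Hilbert--Schmidt norm of this kernel yields the exact sum rule
\begin{equation}
 \sum_n\frac1{m_n^2}=\frac2{|\cW|^2}\iint_{z<\tilde z}dz\,d\tilde z\;
 |\xi_0(z)|^2\,|\xi_1(\tilde z)|^2 . \label{sumrule}
\end{equation}
When only the lowest mode is light, it dominates the sum, and
$m_1\simeq|\cW|/\int dz\,|\xi_0||\xi_1|$. This is the 5D counterpart of the
order-of-magnitude estimate in Ref.~\cite{Sak}.

\section{Scalar masses}

Let $\psi$ be a lightest gaugino mode, and take $\Psi=e^{\mu y}\psi$ as a trial
function for the scalar. It satisfies the boundary conditions, and
Eq.~(\ref{gaugino}) gives the pointwise identity
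\begin{equation}
 |(\nabla-\mu)\Psi|^2=e^{2\mu y}|\nabla\psi|^2=m_1^2\,e^{-2\sigma}|\Psi|^2 .
\end{equation}
The Rayleigh principle applied to Eq.~(\ref{E}) now proves our main result:
\begin{equation}
 M_1^2\;\le\;m_1^2-\frac1{12}\vev{e^{2\sigma}Z}\;\le\;m_1^2,\qquad
 \vev{e^{2\sigma}Z}\equiv
 \frac{\int dy\,e^{2\mu y}\,\psi^\dagger Z\psi}
      {\int dy\,e^{2\mu y-2\sigma}|\psi|^2}. \label{main}
\end{equation}
It holds for every hidden manifold, gauging, bulk mass $\mu$ and brane term
$W_i$. In particular, suppose that $\hat R=0$ and that the gaugino is massless.
Then every visible bulk hypermultiplet contains a tachyon, unless the hyperino
variation with parameter $\psi$ vanishes on the whole interval.

The comparison extends to the Kaluza--Klein towers. If $M_1^2\ge0$, then
\begin{equation}
 M_1M_2\cdots M_N\;\le\;m_1m_2\cdots m_N\qquad\mbox{for every }N.
 \label{tower}
\end{equation}
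For $m_1=0$ this follows from Eq.~(\ref{main}), so let $m_1>0$. Put
$\Psi=e^{\sigma/2}\chi$ and $\rho=e^{\mu y-\sigma/2}$. The scalar norm becomes
$\int dz|\chi|^2$, and the first term of $E$ becomes
$\int dz\,|\rho T\rho^{-1}\chi|^2$. Let $t_1\le t_2\le\cdots$ be the singular
values of $\rho T\rho^{-1}$. Since $Z\ge0$, the min--max principle gives
$M_n\le t_n$. The real-linear compact operator $\rho\cA^{-1}\rho^{-1}$ is
similar to $\cA^{-1}$, so its eigenvalues are $\pm1/m_n$. Its singular values
are the $1/t_n$, each occurring twice. Weyl's inequality~\cite{Weyl} states
that, for a compact operator, the product of the $j$ largest moduli of
eigenvalues is at most the product of the $j$ largest singular values. Applying
it to the complexified operator with $j=2N$ gives
$t_1\cdots t_N\le m_1\cdots m_N$, and Eq.~(\ref{tower}) follows.

We can say more when the background is aligned. By this we mean that
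$\vec p=(0,0,p)$ and $\vec n_0=\vec n_1=(0,0,1)$ in a frame with $\omega_y=0$.
This is the situation of an untwisted stabilizer with a single nonzero complex
component, considered in Ref.~\cite{AS}. The gaugino is then massless. Since
$D\vec p$ also points along the third axis, $Z$ is diagonal by Eq.~(\ref{V}),
and the two components of $\Psi$ decouple. Write the even one as
$f(y)\exp\int^y(\mu+p/2)$. Its lowest eigenvalue is
\begin{equation}
 m_S^2=\min_f\frac{\int dy\,w\left(e^{2\sigma}|f'|^2-U|f|^2\right)}
 {\int dy\,w|f|^2},\quad
 w\equiv e^{-2\sigma+\int^y(2\mu+p)},\quad
 U\equiv\frac{e^{2\sigma}}{12}|q'-J_3K|^2 ,
\end{equation}
with no boundary condition on $f$. Let $\vev{\cdots}$ be the average with
weight $w$, and let $m_{\rm KK}^2$ be the first nonzero eigenvalue of the same
problem with $U$ omitted. The trial function $f=1$ has mean $-\vev U$ and
variance $\vev{U^2}-\vev U^2$, and the second eigenvalue is at least
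$m_{\rm KK}^2-\max U$. Temple's inequality~\cite{RS} states that the lowest
eigenvalue is at least the mean minus the variance divided by $b-$mean, for any
$b$ above the mean and not above the second eigenvalue. Thus
\begin{equation}
 -\vev U-\frac{\vev{U^2}-\vev U^2}{m_{\rm KK}^2-\max U}\;\le\;m_S^2\;\le\;-\vev U .
 \label{twosided}
\end{equation}
The upper bound always holds, and the lower one holds when
$\max U<m_{\rm KK}^2$. So $m_S^2$ is negative unless the stabilizer obeys the
BPS flow equation $q'=J_3K$, and it equals $-\vev U$ up to a controlled error.
The breaking terms of Ref.~\cite{AS} are proportional to the deviation of
$\sigma'$ from its BPS value $p$. In Eq.~(\ref{twosided}) this deviation
appears explicitly only in the weight $w$, and it has no influence on the sign.

We can check the normalization against an independent calculation. On AdS with
$\sigma=-ky$, $y_0=0$ and $\mu=-ck$, the weight is $w_c=e^{(1-2c)ky}$. A small
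$F$-term of a hidden zero mode with parameter $c_X$ has energy density
$\frac12e^{4\sigma}|q'-J_3K|^2=|F|^2w_{c_X}/\int dy\,w_{c_X}$. Hence, at
leading order,
\begin{equation}
 m_S^2=-\frac{|F|^2}{6}\,
 \frac{\int dy\,e^{2ky}\,w_c\,w_{c_X}}{\int dy\,w_c\int dy\,w_{c_X}} .
\end{equation}
With $|F|^2=3m_{3/2}^2\int dy\,e^{2\sigma}$, this agrees with Eqs.~(4.6) and
(4.7) of Ref.~\cite{DvG} for the symplectic coset. Those equations were
obtained from four-fermion operators.

\section{A solvable background}

Backgrounds in our class are easy to construct. Following Ref.~\cite{DFGK}, we
cut any bulk solution at $y_0$ and $y_1$ and take
$W_i=(e^{3\sigma/2}r)^{8/3}\lambda_i(q)$. For given $\vec n_i$, the junction
conditions fix only the value and the gradient of $\lambda_i$ at the end
points. The value is $\lambda_i=3s_i(\sigma'-\vec n_i\cdot\vec p\,)$.

Take $\hat R=0$ and $\vec p=K=\mu=0$. The bulk equations are solved, for
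$0<y_0\le y\le y_1$, by
\begin{equation}
 e^{\sigma}=y^{1/4},\qquad|q'|=\frac{\sqrt3}{2y},
\end{equation}
where $q(y)$ runs along any geodesic. Its length is
$d=\frac{\sqrt3}2\ln(y_1/y_0)$ in Planck units and can be arbitrarily large.
The brane at $y_0$ has negative tension. In a frame with $\omega_y=0$, let
$\vartheta\in[0,\pi/2]$ be the angle between $\ell_0$ and $\ell_1$. Real
solutions of Eq.~(\ref{gaugino}) rotate uniformly in $z$, so the gaugino masses
are
\begin{equation}
 \frac{|\vartheta+n\pi|}{L},\qquad n\in\mathbb Z,\qquad
 L=\int dz=\tfrac43\left(y_1^{3/4}-y_0^{3/4}\right).
\end{equation}
They satisfy Eq.~(\ref{sumrule}), both sides being $L^2/\sin^2\vartheta$.

For the scalars, $E=\int dy\,(|\Psi'|^2-|\Psi|^2/16y^2)$. By Hardy's
inequality, $E$ is positive on functions that vanish at both ends. For fixed
boundary values it is therefore minimized by a solution of
$\Psi''+\Psi/16y^2=0$. Put $x=y/y_0$ and $\gamma_\pm=\frac12\pm\frac{\sqrt3}4$.
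A basis of solutions is
\begin{equation}
 f_N=\frac{\gamma_+x^{\gamma_-}-\gamma_-x^{\gamma_+}}{\gamma_+-\gamma_-},\qquad
 f_D=y_0\,\frac{x^{\gamma_+}-x^{\gamma_-}}{\gamma_+-\gamma_-},\qquad
 f_Nf_D'-f_N'f_D=1 .
\end{equation}
For boundary values $\Psi_i\in\ell_i$, the minimum is
\begin{equation}
 E_{\min}=\frac{f_N|\Psi_0|^2+f_D'|\Psi_1|^2-2\,{\rm Re}\,\Psi_0^\dagger\Psi_1}
 {f_D}\bigg|_{y=y_1}.
\end{equation}
Both $f_D$ and $f_D'$ are positive at $y_1$, so this form is non-negative
exactly when $f_Nf_D'\ge\cos^2\vartheta$. Direct substitution gives
$f_N'f_D=-\frac13\sinh^2(d/2)$ at $y_1$. The visible scalars are thus free of
tachyons if and only if
\begin{equation}
 \sin\vartheta\;\ge\;\frac1{\sqrt3}\sinh\frac d2 , \label{threshold}
\end{equation}
and $M_1^2=0$ at equality. No twist can prevent the tachyon once
$d>2\ln(2+\sqrt3)$. This limit is invisible at any finite order in $d$.

The example also shows that Eq.~(\ref{main}) is sharp. Along the threshold of
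Eq.~(\ref{threshold}), as $d\to0$, we have $m_1^2\simeq d^2/12L^2$ and
$\vev{e^{2\sigma}Z}\simeq d^2/L^2$, while $M_1^2=0$. Hence the coefficient
$1/12$ cannot be increased. The coefficient of $m_1^2$ cannot be decreased
either. For a pure twist in flat space with $\mu=0$, we have $Z=0$ and
$M_n=m_n$ for all $n$, which also saturates Eq.~(\ref{tower}).

\section{Summary and comments}

We have obtained the quadratic action (\ref{E}) of geometry mediation in 5D
SUGRA for arbitrary backreaction. For a hidden sector of hypermultiplets, it
leads to the sharp bound (\ref{main}), the tower inequality (\ref{tower}) and
the two-sided estimate (\ref{twosided}). The gaugino masses obey the sum rule
(\ref{sumrule}). Restoring the Planck mass, a flat vacuum without visible
tachyons must satisfy
\begin{equation}
 m_1^2\;\ge\;\frac{\vev{e^{2\sigma}Z}}{12M_5^3}
\end{equation}
for the bulk mass of every visible hypermultiplet.

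We close with three comments. First, Ref.~\cite{Sak} observed that overlap
integrals can suppress the induced scalar masses. In five dimensions the
overlap can make $\vev{e^{2\sigma}Z}$ small, but it cannot reverse the sign of
this contribution. No choice of localization makes a bulk scalar heavier than
the gaugino.

Second, Eq.~(\ref{E}) shows how the bound can be avoided. Hidden vector
multiplets add the positive term $\frac16g_{ab}\Delta^a\Delta^b$ and a term
linear in $\Delta^a$ of either sign. This extends to non-BPS backgrounds the
remedy found at leading order in Refs.~\cite{AS08,AOSY,DvG}. One may also relax
our two assumptions. Brane couplings of the visible fields add boundary terms
to $E$. If $Q$ is charged under an auxiliary $U(1)$, as in the unitary coset of
Ref.~\cite{DvG}, the cone is not a product. We make no claim about these cases.

Third, the masses are tree-level values at the compactification scale, and loop
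corrections must be added before any comparison with phenomenology. We have not
addressed the stability of the hidden background or the microscopic origin of
the $W_i$. The bounds do not depend on either, since they hold on every
solution with a brane action of the form (\ref{Sbr}).

\end{document}
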